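# Exact critical points of the O($n$) loop model on the square-octagon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact critical curve of the edge-weighted O($n$) loop model on the square-octagon lattice for every loop weight $0\le n\le2$. The three-terminal substitutions that solve the martini and 3-12 lattices do not reach this lattice. We show that a square with unequal positive edge weights, given in closed form, reproduces the integrable vertex weights of Nienhuis. The honeycomb critical point is an end point of the curve. For $n=0$ we prove that the weighted connective constant equals one along the curve, and construct a new class of unweighted lattices with exact connective constants. For the unweighted square-octagon lattice we prove $\mu<1.82$, improving the bound $1.82926$. A critical line on the martini-A lattice is also obtained.

***Introduction.*** The O($n$) loop model [1] on a graph with edge weights $x_e\ge0$ has the partition function

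$$
Z=\sum_{\mathcal G}n^{l}\prod_{e\in\mathcal G}x_e ,\tag{1}
$$

where $\mathcal G$ is a collection of $l$ vertex-disjoint loops. Its $n\to0$ limit describes self-avoiding walks (SAWs). On the honeycomb lattice the critical point is [2,3]

$$
x_c=h^{-1/2},\qquad h=2+\sqrt{2-n}.\tag{2}
$$

Duminil-Copin and Smirnov proved this for $n=0$ [4].

Other lattices have been solved by replacing honeycomb vertices with three-terminal cells. Batchelor treated the 3-12 lattice in this way [5], and Ding, Fu and Guo the martini lattice [6]. For SAWs the method was developed by Jensen and Guttmann [7] and by Grimmett and Li [8], and extended to general symmetric cells by Grant and Li [9]. Each of these solutions reduces to Eq. (2).

A larger solvable family was found by Nienhuis on the square lattice [10,11] and analyzed by the Bethe Ansatz [12]. Glazman proved that it is critical for $n=0$ [13]. This model is not of the form (1), because it gives separate weights to turns, straight passages and collisions at a vertex.

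The square-octagon, or $(4,8^2)$, lattice is trivalent and has no three-terminal cell larger than a vertex. Jacobsen related its fully packed loop model to the square-lattice model [14]. We know of no exact location of its dilute transition except in the Ising case $n=1$. Its connective constant is estimated as $1.80883001(6)$ [7], and the best bounds we know are $1.804596<\mu<1.82926$ [15,16].

In this paper we show that every dilute critical Nienhuis model with nonnegative weights and $0\le n\le2$ is exactly a model (1) on the square-octagon lattice. This gives a curve of critical points for each $n$. We then treat SAWs rigorously, with and without edge weights.

***Critical points of the O($n$) loop model on the square-octagon lattice.*** Label the vertices of each square $1,2,3,4$ and give its edges the weights $a,b,c,d$, as in Fig. 1. We call the edges between squares *links*.

```
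            |s'
            4
        d /   \ c
   --s-- 1     3 --s--
        a \   / b
            2
            |s'
```
FIG. 1. A square and its four links.

Fix which links of a square are occupied and how they are joined inside it. Summing over the internal edges gives the weights

$$
\begin{aligned}
W_0&=1+nabcd, & W_{12}&=a+bcd, & W_{34}&=c+abd,\\
W_{13}&=ab+cd, & W_{23}&=b+acd, & W_{41}&=d+abc,\\
W_{24}&=ad+bc, & W_{12|34}&=ac, & W_{23|41}&=bd .
\end{aligned}\tag{3}
$$

The subscripts list the joined pairs, and $W_0$ includes the loop around the square.

In the Nienhuis model an empty vertex has weight $1$. The turns $12$ and $34$ have weight $u_1$, the turns $23$ and $41$ have weight $u_2$, and a straight passage has weight $v$. The collisions $12|34$ and $23|41$ have weights $w_1$ and $w_2$. Write $n=-2\cos4\lambda$ with $\pi/8\le\lambda\le\pi/4$, and let $\lambda\le\phi\le2\lambda$. Define

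$$
k=h-1=1+2\cos2\lambda,\qquad r=\sin\lambda\sin2\lambda,
$$

$$
y=\frac{\sin\phi\,\sin(3\lambda-\phi)}{r},\quad
\alpha=\frac{\sin(2\lambda-\phi)\sin(3\lambda-\phi)}{r},\quad
\beta=\frac{\sin\phi\,\sin(\phi-\lambda)}{r}.
$$

The critical weights are those of Sec. 5 of Ref. [13], with the parameter there equal to $-3\lambda/\pi$ and the rhombus angle $\theta=\pi\phi/(3\lambda)\in[\pi/3,2\pi/3]$. They read

$$
1:u_1:u_2:v:w_1:w_2=(k+y):\frac{\sin(3\lambda-\phi)}{\sin\lambda}:\frac{\sin\phi}{\sin\lambda}:y:\alpha:\beta .\tag{4}
$$

The product formulas for sines give

$$
\begin{gathered}
\sigma\equiv\alpha+\beta=k-(k-1)y,\qquad \alpha\beta=y(y-1),\qquad n=1+2k-k^2,\\
(k+y)^2u_1^2=k\alpha+y,\qquad (k+y)^2u_2^2=k\beta+y .
\end{gathered}\tag{5}
$$

In our range $k\ge1$, $\alpha,\beta\ge0$, $y\ge1$ and $0<\sigma\le1$. In its interior $\alpha,\beta>0$ and $y>1$.

Suppose that, for some $K>0$,

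$$
\begin{gathered}
W_{12}W_{34}=K(k\alpha+y),\quad W_{23}W_{41}=K(k\beta+y),\quad W_{13}W_{24}=Ky^2,\\
W_0W_{12|34}=K(k+y)\alpha,\qquad W_0W_{23|41}=K(k+y)\beta .
\end{gathered}\tag{6}
$$

Let $\rho_{ij}$ be the Nienhuis weight of the passage $ij$, and put $\tau_{ij}=W_0\rho_{ij}/W_{ij}$. By Eqs. (5) and (6),

$$
\tau_{12}\tau_{34}=\tau_{23}\tau_{41}=\tau_{13}\tau_{24}=\frac{W_0^2}{K(k+y)^2}.
$$

Hence $z_1=(\tau_{12}\tau_{13}/\tau_{23})^{1/2}$ and $z_j=\tau_{1j}/z_1$ for $j=2,3,4$ satisfy $z_iz_j=\tau_{ij}$ for all six pairs. The second line of Eq. (6) then gives

$$
z_1z_2z_3z_4W_{12|34}=W_0w_1,\qquad z_1z_2z_3z_4W_{23|41}=W_0w_2 .
$$

Give each link the product of the factors $z_i$ at its two ends, and absorb each factor into its own square. Every state of a square then has $W_0$ times its Nienhuis weight. The loops that use links correspond one to one with the loops of the Nienhuis model. For a system of $V$ squares we therefore have

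$$
Z=W_0^{\,V}Z_{\rm Nienhuis}.\tag{7}
$$

The same holds in the presence of open paths ending on boundary links.

It remains to solve Eq. (6) with nonnegative weights. Put

$$
M=y(h-y),\qquad E=hM-k^3(y-1).
$$

With Eq. (5), the following are identities between quadratic polynomials in $y$:

$$
\begin{aligned}
M+h\alpha\beta&=ky^2, & E+\alpha\beta&=k(k\sigma+2y-y^2),\\
E-M+k\alpha\beta&=k^2\sigma, & E+n\alpha\beta&=k\sigma(k+y).
\end{aligned}\tag{8}
$$

The last one shows that $E>0$, since $n\alpha\beta\le\sigma^2/2\le\sigma/2$. We choose

$$
ac=\frac{\alpha}{\sqrt E},\quad a^2+c^2=\frac{M+h\alpha^2}{E},\quad
bd=\frac{\beta}{\sqrt E},\quad b^2+d^2=\frac{M+h\beta^2}{E},\tag{9}
$$

and $K=k\sigma/E^{3/2}$. Expanding Eq. (3) and then using Eqs. (9) and (8), we find

$$
\begin{aligned}
W_{13}W_{24}&=ac(b^2+d^2)+bd(a^2+c^2)\\
&=\sigma(M+h\alpha\beta)/E^{3/2}=Ky^2,\\[2pt]
W_{12}W_{34}+W_{23}W_{41}-W_{13}W_{24}&=(ac+bd)(1+abcd)\\
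&=\sigma(E+\alpha\beta)/E^{3/2}=K(k\sigma+2y-y^2),\\[2pt]
W_{12}W_{34}-W_{23}W_{41}&=(ac-bd)(1-abcd)+bd(a^2+c^2)-ac(b^2+d^2)\\
&=(\alpha-\beta)(E-M+k\alpha\beta)/E^{3/2}=Kk(\alpha-\beta).
\end{aligned}
$$

These three equations are equivalent to the first line of Eq. (6). The second line follows from $W_0=(E+n\alpha\beta)/E=k\sigma(k+y)/E$.

Equation (9) has real nonnegative solutions because

$$
M+h\xi^2\pm2\xi\sqrt E=\frac{(h\xi\pm\sqrt E)^2+k^3(y-1)}{h}\ge0
$$

for every real $\xi$. Taking $\xi=\alpha$ gives $E(a\pm c)^2$, and $\xi=\beta$ gives $E(b\pm d)^2$. The link weights are $s=z_1z_3=\tau_{13}$ and $s'=z_2z_4=\tau_{24}$. We arrive at the **critical points of the square-octagon lattice**:

$$
\boxed{\begin{gathered}
a,c=\frac{R_+(\alpha)\pm R_-(\alpha)}{2},\qquad b,d=\frac{R_+(\beta)\pm R_-(\beta)}{2},\\
s=\frac{k\sigma y}{E(ab+cd)},\qquad s'=\frac{k\sigma y}{E(ad+bc)},\\
R_\pm(\xi)=\left[\frac{(h\xi\pm\sqrt E)^2+k^3(y-1)}{hE}\right]^{1/2}.
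\end{gathered}}\tag{10}
$$

For all $0\le n\le2$ and $\lambda<\phi<2\lambda$, the six weights are strictly positive and Eq. (7) holds exactly.

At the end point $\phi=\lambda$ we get $d=0$ and $b=as=cs'=h^{-1/2}$. This is the honeycomb lattice with some edges subdivided, so Eq. (2) is recovered. At the midpoint $\phi=3\lambda/2$ we get $a=b$, $c=d$, $s=2\alpha/y$ and $s'=ky/\sqrt E$. Table I lists some values.

TABLE I. The closed forms (10) at $\phi=3\lambda/2$.

| $n$ | $y$ | $a=b$ | $c=d$ | $s$ | $s'$ |
|---|---|---|---|---|---|
| 0 | 1.14065 | 0.63110 | 0.24205 | 0.70231 | 1.05024 |
| 1 | 1.15470 | 0.66201 | 0.28120 | 0.73205 | 1.01718 |
| 2 | 1.20711 | 0.78467 | 0.48770 | 0.82843 | 0.92388 |

For $n\ne1$ the unequal weights are unavoidable. Let $\lambda<\phi<2\lambda$. Equation (6) fixes the ratio

$$
\frac{W_{12}W_{34}+W_{23}W_{41}-W_{13}W_{24}}{W_0(W_{12|34}+W_{23|41})}=\frac{1+abcd}{1+nabcd},
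$$

and hence $abcd$. It also fixes $ac/bd$, and then $K$, $a^2+c^2$ and $b^2+d^2$. The solution is thus unique up to $a\leftrightarrow c$ and $b\leftrightarrow d$. Since $y>1$, it has $a\ne c$.

The case $n=1$ provides an independent check. The model is then of free-fermion type, with the known critical condition [17]

$$
1+abcd=ss'(ac+bd)+s(ab+cd)+s'(ad+bc).
$$

For the weights (10) this reads $1=w_1+w_2+2v$, or $k+y=\sigma+2y$. It holds by Eq. (5), since $k=2$.

For $n=0$ criticality can be proved. Let $C_N$ be the total weight of the $N$-step SAWs starting in a given square. It is submultiplicative, so the weighted connective constant $\mu=\lim C_N^{1/N}$ exists. Cut each link at its midpoint and split its weight into two factors. Let $\Omega_m$ be the total weight of the SAWs that start at the midpoint of one of two fixed links, one horizontal and one vertical, make $m$ passages through squares, and end at a link midpoint.

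Every SAW that uses at least two links is, up to translation, such a walk extended at each end by a half-link and at most three edges. Conversely, deleting the two terminal half-links of such a walk leaves an ordinary SAW. These operations change multiplicities and weights only by bounded factors. Each passage accounts for two to four steps. Comparing the generating functions gives

$$
\mu\ \text{ lies between }\ \omega^{1/2}\ \text{ and }\ \omega^{1/4},\qquad \omega=\limsup_m\Omega_m^{1/m}.\tag{11}
$$

For the weights (10) we have $W_0=1$. With the splitting given by the $z_i$, $\Omega_m$ is exactly the total weight of the $m$-arc walks with weights (4). Theorem 1.1 of Ref. [13] states that the $m$th root of this weight tends to $1$ for all $\theta\in[\pi/3,2\pi/3]$. Therefore

$$
\mu=1\quad\text{along the whole curve (10) at } n=0.\tag{12}
$$

The mapping is local, which allows two generalizations. First, take any tiling by equilateral triangles and rhombi with angles in $[\pi/3,2\pi/3]$. Put a square (9) in each rhombus, with the turns $12$ and $34$ at the corners of angle $\theta$. Put a single vertex with $z_i=h^{-1/4}$ in each triangle. Give each link the product of its two factors $z_i$. The model (1) on this trivalent graph then equals the Nienhuis model on the tiling, up to the factors $W_0$. For example, Glazman and Manolescu showed for $n=0$ that the boundary two-point function of a half-plane does not depend on the angles of its columns of rhombi [18]. With the factors $z_i$ of the two end points included, the corresponding square-octagon SAW therefore has exactly the honeycomb boundary two-point function.

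Second, Eq. (6) applies to other four-terminal cells. In the martini-A lattice [19] the cell is a triangle. Its base, of weight $a$, joins terminals 1 and 2. Its sides have weight $b$, and its apex carries both terminals 3 and 4. Then

$$
\begin{gathered}
W_0=1+nab^2,\quad W_{12}=a+b^2,\quad W_{34}=1,\quad W_{12|34}=a,\quad W_{23|41}=0,\\
W_{13}=W_{24}=W_{23}=W_{41}=b(1+a).
\end{gathered}
$$

At $\phi=\lambda$, Eq. (6) becomes $a+b^2=hb^2(1+a)^2=a(1+nab^2)$. For $0<n\le2$ this gives the critical line

$$
a=\frac1{\sqrt n},\qquad b^2=\frac{\sqrt n}{h(1+\sqrt n)^2-n},\qquad s=s'=(1+\sqrt n)\,b .\tag{13}
$$

***Connective constants of unweighted lattices.*** The weights in Eq. (12) can be replaced by graph structure. Take $n=0$ and $\phi=3\lambda/2$. The four weights $t\in\{a,c,s,s'\}$ are algebraic and generate a real number field $F$, of degree $D$ say.

Since $F$ is dense in $F\otimes_{\mathbb Q}\mathbb R$, there is a $\zeta\in F$ with $0<\zeta<1$ whose images $\zeta_2,\dots,\zeta_D$ under the other embeddings lie within $1/2$ of $-2$. This $\zeta$ generates $F$. The real polynomial $f(X)=\prod_{j\ge2}(X-\zeta_j)$ has positive coefficients, because its roots have negative real parts.

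Write $t\zeta^{-\ell}=Q_\ell(\zeta)$, where $Q_\ell$ has rational coefficients and degree less than $D$. Lagrange interpolation at $\zeta,\zeta_2,\dots,\zeta_D$ gives

$$
Q_\ell(X)=t\zeta^{-\ell}\,\frac{f(X)}{f(\zeta)}+o(1)\qquad(\ell\to\infty)
$$

coefficientwise, since $|\zeta_j|>1$. Fix $\ell\ge2$ so large that the four polynomials $Q_\ell$ have positive coefficients, and let $J$ be a common denominator of these coefficients. Then $p_t(X)=(JX)^\ell Q_\ell(JX)$ has nonnegative integer coefficients, and $p_t(x_0)=t$ at $x_0=\zeta/J$.

Replace each edge of weight $t$ by parallel paths, taking as many paths of length $i$ as the coefficient of $X^i$ in $p_t$. The result is a simple, planar, periodic, unweighted graph. Apart from end pieces of bounded length, its SAWs with step weight $x$ sum to square-octagon SAWs with edge weights $p_t(x)$. We have $p_t(x)\le(x/x_0)t$ for $x<x_0$, and the reverse inequality for $x>x_0$. By Eq. (12) the connective constant is exactly

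$$
\mu=J/\zeta .\tag{14}
$$

Varying $J$ gives infinitely many such graphs. Their degrees are large. Unlike the lattices of Refs. [5–9] with known connective constants, they have the square-octagon lattice as their skeleton.

We next bound the connective constant of the unweighted square-octagon lattice itself. Give every edge the weight $x$ and split the links equally. A turn, a straight passage and a collision then have the weights

$$
u=x^2+x^4,\qquad v=2x^3,\qquad w=x^4 .
$$

Here $\Omega_m(u,v,w)$ is a polynomial with nonnegative coefficients. At $n=0$ and $\phi=3\lambda/2$ we have $y=\sqrt{2+\sqrt2}-1/\sqrt2$, and Eq. (4) gives the critical point

$$
(u_*,v_*,w_*)=(0.408390\ldots,\ 0.320870\ldots,\ 0.112674\ldots).
$$

Put $\bar u=u_*(u/u_*)^{16}$, and define $\bar v$ and $\bar w$ in the same way. Hölder's inequality gives

$$
\Omega_m(u,v,w)\le\Omega_m(u_*,v_*,w_*)^{15/16}\,\Omega_m(\bar u,\bar v,\bar w)^{1/16}.\tag{15}
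$$

At $x=1/1.82$ we have $u/u_*<0.9625$, $v/v_*<1.034$ and $w/w_*<0.81$. The sixteenth powers of these numbers are less than $0.5426$, $1.7074$ and $0.035$. Hence

$$
\bar u<0.2216,\qquad \bar v<0.548,\qquad \bar w<0.004<0.2216^2 .
$$

The weight of a walk is thus at most a product of $0.2216$ for each turn and $0.548$ for each straight passage. Dropping self-avoidance gives

$$
\Omega_m(\bar u,\bar v,\bar w)\le4\,(2\times0.2216+0.548)^m=4\times0.9912^m .
$$

The first factor in Eq. (15) grows subexponentially by Ref. [13], so $\omega<1$. By Eq. (11) the weighted connective constant $x\mu_{(4,8^2)}$ is less than one, that is,

$$
\mu_{(4,8^2)}<1.82 .\tag{16}
$$

This closes about 45% of the gap between Alm's bound [16] and the numerical estimate [7].

***Transfer matrix and correlations.*** Wrap the lattice with weights (10) on a cylinder with $L$ squares per row, and split each vertical link as $z_4z_2$. The derivation of Eq. (7) shows that the transfer matrix is $W_0^L$ times that of the Nienhuis model. This holds with or without an open path along the cylinder, so all eigenvalue ratios agree for every $L$. The conformal anomaly and the magnetic and temperature scaling dimensions are therefore those found for the dilute branch [11,12]:

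$$
c_a=1-\frac{6(g-1)^2}{g},\qquad X_h=1-\frac1{2g}-\frac{3g}{8},\qquad X_t=\frac4g-2,\qquad g=2-\frac{4\lambda}{\pi}.
$$

For $1\le n\le2$, exponential decay of correlations can be excluded without the Bethe Ansatz, by an argument used on the honeycomb lattice [4,20]. Take a box of $L\times L$ squares with $L$ odd, and let $p$ be the middle boundary link of one side. Let $G(p,q)=Z'/Z$, where $Z'$ counts the configurations with one open path from $p$ to the boundary link $q$. The two terminal half-links carry their factors $z_i$, so $G$ equals the corresponding function of the Nienhuis model.

The parafermionic observable of spin $1-3\lambda/\pi$ has zero contour sum around every rhombus (Ref. [21] and Proposition 5.1 of Ref. [13]). Summing over the box and taking the real part gives

$$
\sum_{q\ne p}\cos\!\big(3\lambda\,\Theta_{q}/\pi\big)\,G(p,q)=1,
$$

where $\Theta_q$ is the total turning angle of a path from $p$ to $q$ in the rhombic embedding. If $q$ lies on the same side as $p$, then $\Theta_q=\pm\pi$, and the coefficient $\cos3\lambda$ is nonpositive for $n\ge1$. The other three sides thus contribute at least one. So $G(p,q)\ge1/(3L)$ for some $q$ at a distance of order $L$ from $p$.

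***Conclusion.*** We have obtained the critical curve (10) of the O($n$) loop model on the square-octagon lattice. It takes the exact solutions of the model (1) beyond the lattices built from the honeycomb lattice by three-terminal substitution.

The mapping (7) and the positivity of the weights are proved for all $0\le n\le2$. Criticality is proved for $n=0$ and agrees with the exact Ising condition for $n=1$. Exponential decay is excluded for $1\le n\le2$. For general $n$, the identification of the curve with the dilute transition, and its exponents, rest on the Bethe Ansatz and Coulomb gas analysis of the Nienhuis model. This is the same footing as that of the honeycomb and martini critical lines.

For SAWs we have also obtained the exact constants (14) and the bound (16). The exact critical point of the uniformly weighted lattice remains unknown for $n\neq1$.

**References**

[1] E. Domany, D. Mukamel, B. Nienhuis, and A. Schwimmer, Nucl. Phys. B **190**, 279 (1981).

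[2] B. Nienhuis, Phys. Rev. Lett. **49**, 1062 (1982).

[3] R. J. Baxter, J. Phys. A **19**, 2821 (1986).

[4] H. Duminil-Copin and S. Smirnov, Ann. Math. **175**, 1653 (2012).

[5] M. T. Batchelor, J. Stat. Phys. **92**, 1203 (1998).

[6] C. Ding, Z. Fu, and W. Guo, arXiv:1202.5623.

[7] I. Jensen and A. J. Guttmann, J. Phys. A **31**, 8137 (1998).

[8] G. R. Grimmett and Z. Li, Electron. J. Combin. **20**(3), P47 (2013).

[9] B. Grant and Z. Li, arXiv:2601.12571.

[10] B. Nienhuis, Int. J. Mod. Phys. B **4**, 929 (1990).

[11] H. W. J. Blöte and B. Nienhuis, J. Phys. A **22**, 1415 (1989).

[12] M. T. Batchelor, B. Nienhuis, and S. O. Warnaar, Phys. Rev. Lett. **62**, 2425 (1989); S. O. Warnaar, M. T. Batchelor, and B. Nienhuis, J. Phys. A **25**, 3077 (1992).

[13] A. Glazman, Electron. Commun. Probab. **20**, no. 86 (2015); arXiv:1402.5376.

[14] J. L. Jacobsen, arXiv:cond-mat/9903132.

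[15] I. Jensen, J. Phys. A **37**, 11521 (2004).

[16] S. E. Alm, J. Phys. A **38**, 2055 (2005).

[17] C. Fan and F. Y. Wu, Phys. Rev. B **2**, 723 (1970).

[18] A. Glazman and I. Manolescu, arXiv:1708.00395, Theorem 1.

[19] C. R. Scullard, Phys. Rev. E **73**, 016107 (2006).

[20] H. Duminil-Copin, A. Glazman, R. Peled, and Y. Spinka, J. Eur. Math. Soc. **23**, 315 (2021).

[21] Y. Ikhlef and J. Cardy, J. Phys. A **42**, 102001 (2009).
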